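\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\cut}{cut}

\title{Optimal hardness of approximation for quantum edge expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a unital quantum channel on an $n$-dimensional space. Its edge
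expansion $h$ is the smallest rate at which a subspace of dimension at most
$n/2$ leaks into its complement. Spectral partitioning finds a subspace with
leakage rate at most $\min\{2\sqrt h,\ nh\}$. For graphs, convex relaxations
improve such guarantees to $O(h\sqrt{\log n})$. This paper proves that channels
admit no comparable improvement unless $\mathrm P=\mathrm{NP}$. It is NP-hard to
distinguish $h\le\eps$ from $h\ge c\sqrt\eps$, both for small constant $\eps$
and at every polynomial scale down to $n^{-2+\delta}$. In particular, it is
NP-hard to approximate $h$ within a factor $n^{1-\delta}$. The same factor is
hard for the quantum minimum cut and minimum bisection. The hard channels are
generated by two signed permutation matrices.
\end{abstract}

\section{Introduction}

Subspaces that are nearly invariant under a family of matrices govern the
behavior of many processes in quantum information and in matrix computation.
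Here are four instances.

\begin{description}
\item[Quantum expanders] A channel with few Kraus operators is a quantum edge
expander when it has no nearly invariant subspace. This property is equivalent
to a spectral gap~\cite{Has07,LQW25}.

\item[Mixing times] A nearly invariant subspace is a bottleneck for a quantum
Markov chain, and it delays convergence to equilibrium~\cite{TKR10}.

\item[Operator scaling] Quantum expansion controls the convergence of scaling
algorithms and of Tyler's covariance estimator~\cite{KLR21,FM20}.

\item[Block diagonalization] To split a noisy family of matrices into common
diagonal blocks, one must first locate a nearly invariant subspace~\cite{MM11}.
\end{description}

\noindent
The classical counterpart of a nearly invariant subspace is a sparse cut in a
graph. Sparse cuts can be found by an eigenvector computation, and they can be
found much more accurately by linear or semidefinite programming. The first
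method has a quantum version, which goes back to Hastings~\cite{Has07}. This
paper decides whether the guarantees of the second kind have a quantum version.
They do not, unless $\mathrm P=\mathrm{NP}$.

\subsection{Notation and Preliminaries}

Matrices are complex unless stated otherwise. We write
$\ip{X}{Y}=\tr(X^*Y)$, and $\norm{\cdot}$ is always the Frobenius norm. The
commutator is $[X,Y]=XY-YX$. The letters $c$ and $C$ denote positive absolute
constants whose values may change between appearances.

A \emph{projector} is a Hermitian matrix $P$ with $P^2=P$. It is
\emph{nontrivial} if $P\ne0,I$. Its \emph{size} is
$s(P):=\min\{\tr P,\ \tr(I-P)\}$. Two projectors satisfy
$\tr(PQ)\le\min\{\tr P,\tr Q\}$, so
\begin{equation}\label{eq:rank}
\norm{P-Q}^2=\tr P+\tr Q-2\tr(PQ)\ \ge\ |\tr P-\tr Q|.
\end{equation}
A \emph{signed permutation matrix} has exactly one nonzero entry, equal to
$\pm1$, in each row and column.

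\subsection{Quantum Edge Expansion}

A \emph{unital channel} on $\C^n$ is a map $\Phi(X)=\sum_i A_iXA_i^*$, where
$\sum_iA_i^*A_i=\sum_iA_iA_i^*=I$. Channels are given explicitly, so an
efficient algorithm may take time polynomial in $n$. The \emph{energy} of a
Hermitian matrix is
\[
\E(X):=\ip{X}{X-\Phi(X)}.
\]
For a projector, $\E(P)=\tr[(I-P)\Phi(P)]=\E(I-P)$. Thus $\E(P)/\tr P$ is the
probability that a uniformly random state in the range of $P$ is found outside
that range after one step. The \emph{quantum edge expansion}~\cite{Has07} and
the \emph{quantum minimum cut} are
\[
h(\Phi):=\min_{P}\frac{\E(P)}{s(P)}
\qquad\text{and}\qquad
\cut(\Phi):=\min_P\E(P),
\]
where $P$ ranges over the nontrivial projectors. The \emph{minimum bisection} is
the least energy of a projector of rank $n/2$. If $\Phi$ averages over
permutations and $P$ is required to be diagonal, we recover the corresponding
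quantities for a regular graph.

\subsection{Spectral Partitioning and Its Classical Improvements}

Cheeger's inequality for channels~\cite{Has07,TKR10} comes with an algorithm.
It returns a projector with $\E(P)/s(P)\le2\sqrt{h(\Phi)}$. When $h(\Phi)$ is
small, the square root is a severe loss.

For graphs, Leighton \& Rao~\cite{LR99} replaced this loss by a factor
$O(\log n)$, and Arora, Rao \& Vazirani~\cite{ARV09} reduced the factor to
$O(\sqrt{\log n})$. The minimum cut of a graph can even be computed exactly. We
are therefore led to ask:
\begin{quote}
Can a polynomial-time algorithm improve on the square root in the quantum
Cheeger inequality? In particular, can it approximate $h(\Phi)$ within a
polylogarithmic factor?
\end{quote}
To our knowledge, no such algorithm was available, and the only evidence against
one came from graphs. A reduction that preserves the expansion of a graph up to
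constants cannot exclude a factor $O(\sqrt{\log n})$.

\subsection{Why Subspaces Are Harder Than Sets}

Our answer rests on a small calculation. Fix two diagonal $2\times2$ projectors
$Y_0$ and $Y_L$. Join them by matrices $Y_1,\dots,Y_{L-1}$, at cost
$\sum_{j=1}^L\norm{Y_j-Y_{j-1}}^2$. Table~\ref{tab:cost} lists the least cost
for three classes of intermediate matrices.

\begin{table}[h]
\centering
\caption{\textsl{The cost of joining two diagonal projectors in $L$ steps.}}
\label{tab:cost}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
Intermediate matrices & Distinct ends, equal ranks & Unequal ranks\\
\hline
Diagonal projectors & $2$ & $\ge1$\\
All projectors & $\le\pi^2/(2L)$ & $\ge1$\\
The convex hull $0\preceq Y\preceq I$ & $\le2/L$ & $\le2/L$\\
\hline
\end{tabular}
\end{table}

For sets, every change is expensive. For the convex relaxation, every change is
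cheap. A projector can rotate cheaply, but by~\eqref{eq:rank} it must pay to
change its rank. A long chain of projectors therefore tests whether two pairs of
bits have the same \emph{sum}. Systems of such equations are NP-hard to solve,
and we may take $L$ as large as we like.

\subsection{Main Contributions}

We determine the polynomial-time approximability of quantum edge expansion. As a
function of $h$, the spectral guarantee $2\sqrt h$ is optimal up to a constant
factor. As a function of $n$, the spectral algorithm has approximation ratio at
most $n$, and the exponent $1$ is optimal. The lower bounds assume only
$\mathrm P\ne\mathrm{NP}$, and they hold for channels with four Kraus operators.

For graphs, the optimality of the square root at constant $h$ is known under the
Small-Set Expansion Hypothesis~\cite{RST12}, and it fails once $h\ll1/\log n$.
For channels we need no such hypothesis, and the square root persists almost
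down to $h=n^{-2}$. We have not determined the best constant in front of it.

\subsection{Roadmap}

Section~\ref{sec:hard} states the hardness theorem and derives it from three
lemmas. Section~\ref{sec:alg} gives the matching analysis of the spectral
algorithm. Section~\ref{sec:related} reviews earlier work. The lemmas are proved
in Appendix~\ref{app}.

\section{Hardness of Quantum Edge Expansion}\label{sec:hard}

We first describe the channels that the reduction produces. Then we state the
theorem, discuss its consequences, and give the main steps of the proof.

\subsection{A Model with Two Matrices}

Two unitary matrices $U,V$ define the unital channel
\[
\Phi_{U,V}(X):=\tfrac14\big(UXU^*+U^*XU+VXV^*+V^*XV\big).
\]
For Hermitian $X$, we have $\norm{[U,X]}^2=2\norm X^2-2\ip{X}{UXU^*}$. Hence the
energy of this channel is
\begin{equation}\label{eq:energy}
\E(X)=\tfrac14\big(\norm{[U,X]}^2+\norm{[V,X]}^2\big).
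\end{equation}
In particular, $\sqrt{\E}$ is a seminorm, and $\E(X)\le2\norm X^2$. One cannot
make do with fewer matrices, since a single unitary has an eigenvector.

\subsection{The Limits of Efficient Approximation}

\begin{thm}[Hardness of Quantum Edge Expansion]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Fix rational
numbers $\alpha\in[0,2)$ and $\beta\in(0,1]$. A deterministic polynomial-time
algorithm maps each 3CNF formula $\varphi$ to signed permutation matrices $U,V$
of even order $n\ge|\varphi|$ such that, for the channel $\Phi_{U,V}$ and for
$\eps:=\beta n^{-\alpha}$:
\begin{enumerate}
\item[\textup{(a)}] If $\varphi$ is satisfiable, some real projector $P$ of rank
$n/2$ has $\E(P)\le\eps\, s(P)$.
\item[\textup{(b)}] If $\varphi$ is unsatisfiable, every nontrivial projector $P$
on $\C^n$ has
\[
\E(P)\ \ge\ c\max\big\{1,\ \sqrt\eps\, s(P)\big\}.
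\]
\end{enumerate}
\end{thm}

\noindent
The proof appears in Section~\ref{sec:proof}. In the following consequences,
$\delta>0$ is an arbitrary constant.

\begin{enumerate}
\item For each rational constant $0<\eps<c^2$, it is NP-hard to distinguish
$h\le\eps$ from $h\ge c\sqrt\eps$. The same holds for $\eps=n^{-\alpha}$ with
$0<\alpha<2$. By contrast, an eigenvalue computation distinguishes $h\le\eps$
from $h>2\sqrt\eps$.

\item Take $\beta=1$ and $\alpha$ close to $2$. The gap in the theorem is then
$cn^{\alpha/2}$. So it is NP-hard to approximate the edge expansion, or the
minimum bisection, within a factor $n^{1-\delta}$.

\item With the same parameters, $\cut(\Phi)\le n^{1-\alpha}/2$ in case (a), while
$\cut(\Phi)\ge c$ in case (b). So the quantum minimum cut is also NP-hard to
approximate within $n^{1-\delta}$.

\item The least squared perturbation of $(U,V)$ that makes the range of $P$
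invariant under both matrices is
$\norm{(I-P)UP}^2+\norm{(I-P)VP}^2=2\E(P)$. Therefore the distance from a matrix
pair to the nearest pair with a nontrivial common invariant subspace is NP-hard
to approximate within $n^{1/2-\delta}$.

\item Multicommodity flows certify the expansion of a graph up to a logarithmic
factor. For channels, no efficiently checkable certificate of polynomial length
can always come within a factor $n^{1-\delta}$, unless
$\mathrm{NP}=\mathrm{coNP}$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The reduction has three stages. We convert the formula into equations between
sums of two bits. We replace each equation by a chain as in
Table~\ref{tab:cost}, which yields a hard problem about block-diagonal
projectors. Finally, we build two matrices that enforce the block structure.

An \emph{exchange system} consists of a finite set $W$ and a list of $m$
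equations
\[
f(a_e)+f(b_e)=f(a_e')+f(b_e'),\qquad e=1,\dots,m,
\]
in an unknown $f:W\to\{0,1\}$. We require $a_e\ne b_e$ and $a'_e\ne b'_e$. Each
element of $W$ must occur in at least one and at most $\Delta$ of the $4m$
positions, where $\Delta\ge2$ is an absolute constant. Put $|f|:=\sum_wf(w)$, and
define the \emph{defect}
\[
\defect(f):=\sum_e\big|f(a_e)+f(b_e)-f(a_e')-f(b_e')\big|.
\]
The two constant functions always have defect zero. The first lemma says that it
is hard to tell whether there is any other approximate solution.

\begin{lemma}[Hard Exchange Systems]\label{lem:system}
A polynomial-time algorithm maps each 3CNF formula $\varphi$ to an exchange system
with $m\ge|\varphi|$ equations and these properties.
\begin{enumerate}
\item[\textup{(a)}] If $\varphi$ is satisfiable, some $f$ has $\defect(f)=0$,
$|f|=|W|/2$, and $\sum_e(f(a_e)+f(b_e))=m$.
\item[\textup{(b)}] Otherwise, every $f$ has
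$\min\{|f|,\ |W|-|f|\}\le C\defect(f)$.
\end{enumerate}
\end{lemma}

\noindent
The proof is in Appendix~\ref{app:system}.

Next, fix an integer $L\ge2$. We attach a \emph{ladder} to each equation $e$. Its
\emph{rungs} are $L+1$ ordered pairs of points. Rung $0$ is $(a_e,b_e)$, rung $L$
is $(a'_e,b'_e)$, and each of the $L-1$ \emph{inner} rungs consists of two new
points. Let $\Omega$ be the union of $W$ and all the new points, so that
\begin{equation}\label{eq:omega}
mL\ \le\ |\Omega|=|W|+2m(L-1)\ \le\ 4mL.
\end{equation}
Partition $\Omega$ into \emph{cells}: the singletons of $W$ and the inner rungs.
Let $\A$ be the algebra of matrices on $\C^\Omega$ that are block diagonal with
respect to the cells.

For $1\le j\le L$, the \emph{step} $(e,j)$ is the permutation that exchanges
rungs $j-1$ and $j$ of ladder $e$, keeping the order within each pair. A step
moves four distinct points, and each point is moved by at most $\Delta$ steps.
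We can therefore color the steps greedily with $k:=4\Delta$ colors so that steps
of one color move disjoint sets. Let $R_i$ be the permutation matrix of the
product of the steps of color $i$. Then $R_i^2=I$. Define
\[
\D(Y):=\sum_{i=1}^k\norm{[R_i,Y]}^2 .
\]

\begin{lemma}[Projectors on Ladders]\label{lem:ladder}
Apply this construction to the system from Lemma~\ref{lem:system}.
\begin{enumerate}
\item[\textup{(a)}] If $\varphi$ is satisfiable, some real projector $Q\in\A$ has
$\tr Q=|\Omega|/2$ and $\D(Q)\le\pi^2|\Omega|/L^2$.
\item[\textup{(b)}] Otherwise, every projector $Q\in\A$ has $s(Q)\le CL\,\D(Q)$,
and $\D(Q)\ge2$ if $Q$ is nontrivial.
\end{enumerate}
\end{lemma}

\noindent
The proof is in Appendix~\ref{app:ladder}.

The last lemma removes the restriction to $\A$, at the price of a logarithmic
factor in the dimension. Let $p$ be the least odd prime with $p\ge16\ln|\Omega|$,
and set
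\[
N:=p+1,\qquad K:=k+5,\qquad q:=KN,\qquad n:=q\,|\Omega| .
\]
Note that $K$ is an absolute constant, and $N\le C\log|\Omega|$ by Bertrand's
postulate.

\begin{lemma}[Enforcing the Block Structure]\label{lem:encode}
In time polynomial in $|\Omega|$, one can construct signed permutation matrices
$U,V$ on $\C^q\otimes\C^\Omega$ whose energy~\eqref{eq:energy} has these
properties.
\begin{enumerate}
\item[\textup{(a)}] Every Hermitian $Y\in\A$ has $\E(I_q\otimes Y)=(N/4)\,\D(Y)$.
\item[\textup{(b)}] For every Hermitian $X$, there is a Hermitian $Y\in\A$ with
$\norm{X-I_q\otimes Y}^2\le C\,\E(X)$.
\end{enumerate}
\end{lemma}

\noindent
The proof is in Appendix~\ref{app:encode}. We now assemble the three lemmas.

\paragraph{The satisfiable case}
Take $Q$ from Lemma~\ref{lem:ladder}(a), and let $P=I_q\otimes Q$. This real
projector has rank $n/2$. Since $K\ge5$, Lemma~\ref{lem:encode}(a) gives
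\begin{equation}\label{eq:yes}
\E(P)\le\frac{\pi^2N|\Omega|}{4L^2}=\frac{\pi^2n}{4KL^2}\le\frac{s(P)}{L^2}.
\end{equation}

\paragraph{The unsatisfiable case}
Let $P$ be any nontrivial projector. Apply Lemma~\ref{lem:encode}(b) with $X=P$
to obtain $Y\in\A$, and write $M=I_q\otimes Y$. Let $Q\in\A$ be the spectral
projector of $Y$ for the interval $(1/2,\infty)$, and put $P'=I_q\otimes Q$.
Every projector $\Pi$ satisfies
\[
\norm{M-\Pi}^2=\norm M^2+\ip{I-2M}{\Pi}.
\]
The right-hand side is minimized over the whole convex set
$0\preceq\Pi\preceq I$ at $\Pi=P'$. So $P'$ is at least as close to $M$ as $P$
is, and
\begin{equation}\label{eq:close}
\norm{P-P'}^2\le4\norm{P-M}^2\le C\,\E(P).
\end{equation}
Because $\sqrt\E$ is a seminorm, it follows that
\begin{equation}\label{eq:round}
\E(P')\le2\E(P)+4\norm{P-P'}^2\le C\,\E(P).
\end{equation}
Lemmas~\ref{lem:ladder}(b) and~\ref{lem:encode}(a) show that
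\[
s(P')=q\,s(Q)\le CLq\,\D(Q)=4KCL\,\E(P').
\]
Also, $s(P)\le s(P')+|\tr P-\tr P'|$. We bound the last term
by~\eqref{eq:rank} and~\eqref{eq:close}, and we use~\eqref{eq:round}, to reach
$s(P)\le CL\,\E(P)$.

We also need an absolute lower bound. If $Q$ is trivial, then
$1\le|\tr P-\tr P'|\le C\,\E(P)$. If $Q$ is nontrivial, then
$1\le N/2\le\E(P')\le C\,\E(P)$. Altogether,
\begin{equation}\label{eq:no}
\E(P)\ge c\max\{1,\ s(P)/L\}.
\end{equation}

\paragraph{The choice of $L$}
The order $n=n(L)$ is nondecreasing in $L$, and~\eqref{eq:omega} gives
\begin{equation}\label{eq:size}
mL\le n(L)\le CmL\log(mL).
\end{equation}
Choose the least integer $L\ge2$ with $L^2\ge n(L)^\alpha/\beta$. Since
$\alpha<2$, this integer exists and is bounded by a polynomial in $m$. We have
$L^{-2}\le\eps$, so~\eqref{eq:yes} implies part (a). If $L>2$, minimality gives
$(L-1)^2<n(L-1)^\alpha/\beta\le1/\eps$. If $L=2$, then $(L-1)^2\le1/\eps$ as
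well. Hence $L\le2/\sqrt\eps$, and~\eqref{eq:no} implies part (b). \qed

\section{A Matching Spectral Algorithm}\label{sec:alg}

We now verify that spectral partitioning attains the limits set by
Theorem~\ref{thm:main}. In this section, $\Phi$ is any unital channel on $\C^n$
with $n\ge2$. The algorithm has three steps.
\begin{enumerate}
\item Find a nonzero traceless Hermitian matrix $X$ that minimizes
$\rho:=\E(X)/\norm X^2$. This is a symmetric eigenvalue problem of order $n^2-1$.
\item Diagonalize $X=\sum_ax_au_au_a^*$, with $x_1\ge\dots\ge x_n$.
\item Among the projectors $P_j=\sum_{a\le j}u_au_a^*$ with $1\le j<n$, return one
that minimizes $\E(P_j)/s(P_j)$.
\end{enumerate}
The first bound below is the known quantum Cheeger
inequality~\cite{Has07,TKR10}. The second is an elementary complement.

\begin{prop}[Spectral Partitioning]\label{prop:sweep}
The returned projector $P$ satisfies
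\[
\frac{\E(P)}{s(P)}\ \le\ \min\Big\{\sqrt{2\rho},\ \frac{n\rho}{2}\Big\}
\ \le\ \min\Big\{2\sqrt{h(\Phi)},\ n\,h(\Phi)\Big\}.
\]
The first inequality does not require $X$ to be an exact minimizer.
\end{prop}

\begin{proof}
Adding a multiple of $I$ does not change the energy. The traceless part of a
projector $\Pi$ of rank $r$ has squared norm $r(1-r/n)\ge s(\Pi)/2$. So the
minimum value of $\rho$ is at most $2h(\Phi)$, which gives the second inequality.

The numbers $w_{ab}=u_b^*\Phi(u_au_a^*)u_b$ form a doubly stochastic matrix.
Therefore, for real $y_1,\dots,y_n$,
\[
\E\Big(\sum_ay_au_au_a^*\Big)=\sum_{a<b}\frac{w_{ab}+w_{ba}}2\,(y_a-y_b)^2 .
\]
This is the Laplacian form of a weighted graph with unit degrees. The bound
$\sqrt{2\rho}$ is the classical guarantee for the threshold cuts of a mean-zero
test vector~\cite{Mih89}.

For the other bound, let $g_j=x_j-x_{j+1}\ge0$. For $a<b$, we have
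$(x_a-x_b)^2\ge\sum_{a\le j<b}g_j^2$, so $\sum_jg_j^2\,\E(P_j)\le\E(X)$. Put
$\ell=\lceil n/2\rceil$. Each difference $|x_a-x_\ell|$ is a sum of at most $n/2$
gaps, and the gap $g_j$ occurs for exactly $s(P_j)$ indices $a$. Since $X$ is
traceless, the Cauchy--Schwarz inequality yields
\[
\norm X^2\le\sum_a(x_a-x_\ell)^2\le\frac n2\sum_jg_j^2\,s(P_j).
\]
Comparing the two sums, we find an index $j$ with $\E(P_j)/s(P_j)\le n\rho/2$.
\end{proof}

A stronger complexity assumption narrows the gap between $n$ and $n^{1-\delta}$.
Take $L=2^{\lceil m^\gamma\rceil}$ in the reduction, for a constant $\gamma>0$.
By~\eqref{eq:yes}, \eqref{eq:no}, and~\eqref{eq:size}, the values of $h$ in the
two cases differ by a factor $cL\ge n/(\log n)^{O(1+1/\gamma)}$. Thus a
polynomial-time algorithm with ratio $n/(\log n)^{\omega(1)}$ would solve 3SAT in
time $2^{O(|\varphi|^{\gamma})}$ for every $\gamma>0$.

\section{Related Work}\label{sec:related}

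We summarize what is known for graphs and for channels, and then we record the
origins of the tools in the proof.

\subsection{Expansion of Graphs}

The approximation ratio $O(\sqrt{\log n})$ is due to Arora, Rao \&
Vazirani~\cite{ARV09}. Raghavendra, Steurer \& Tulsiani~\cite{RST12} derived a
gap of $\eps$ versus $\Omega(\sqrt\eps)$ for balanced cuts from the Small-Set
Expansion Hypothesis. Their theorem is the closest classical analogue of the case
$\alpha=0$ of Theorem~\ref{thm:main}. A recent preprint~\cite{OAI26} announces
that uniform sparsest cut is NP-hard to approximate within every constant factor.
We use neither result. Conversely, our theorem says nothing about graphs, because
the good projectors in the satisfiable case are not diagonal.

\subsection{Expansion of Channels}

Quantum expanders were introduced by Hastings and by Ben-Aroya \&
Ta-Shma; see~\cite{Has07,BT07}. Li et al.~\cite{LQW25} compare quantum edge
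expansion with other linear-algebraic notions. They observe that non-coordinate
subspaces can beat coordinate ones, by a factor of two in the case of a single
edge. Our reduction exploits a polynomially large advantage of this kind.

Bookatz et al.~\cite{BJLW13} proved that a promise problem about \emph{spectral}
expansion is QMA-complete for channels specified by circuits. In our explicit
input model, the spectral problem is easy. Bri\"et, Regev \& Saket~\cite{BRS17}
obtained tight NP-hardness for the noncommutative Grothendieck problem. That
result is a precedent for proving optimal hardness in a matrix setting without
the conjectures used in the scalar setting, although it concerns a constant
factor and uses different methods.

\subsection{Precedents for the Construction}

Exchanging two orthogonal sequences of vectors through a slow rotation is Berg's
technique in operator theory~\cite{Ber75}. The new ingredient here is to combine
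that rotation with the conservation of rank to obtain a constraint gadget.

The use of expanders to enforce agreement among copies of a variable is due to
Papadimitriou \& Yannakakis~\cite{PY91}, and our clause equations adapt the
standard reduction to not-all-equal satisfiability. Lemma~\ref{lem:encode} relies
on the principle that representations of expanding groups give quantum
expanders~\cite{BT07,Har08}. Its cyclic register plays the role of the cycle in a
replacement product; see~\cite{HLW06}. The step~\eqref{eq:close}, in which we
round to the nearest projector and lose a factor of two, also appears in the
analysis of convex relaxations for subspace fitting~\cite{LMTZ15}.

\appendix

\section{Theorem~\ref{thm:main}: Supporting Lemmas}\label{app}

The proofs use three published results, which we state first.

\begin{fact}[PCP theorem with bounded occurrence; {\cite[Sec.~2.1]{Fei98}}]
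\label{fact:pcp}
There are a constant $\kappa>0$ and a polynomial-time map $\varphi\mapsto\psi$ on
3CNF formulas with these properties. Each clause of $\psi$ contains three distinct
variables, and each variable occurs in five clauses. If $\varphi$ is satisfiable,
so is $\psi$. Otherwise, every assignment violates at least a fraction $\kappa$ of
the clauses of $\psi$.
\end{fact}

\begin{fact}[Expanders of every size; \cite{HLW06,Alo21}]\label{fact:exp}
On any set of $t\ge2$ vertices, one can construct in polynomial time a graph of
maximum degree at most $C$ in which each set $S$ of at most $t/2$ vertices has at
least $c|S|$ outgoing edges.
\end{fact}

\noindent
Let $g$ be an integer-valued function on the vertices of this graph, and let $\mu$
be an integer median of $g$. Summing the expansion bound over the sets
$\{g\ge\mu+i\}$ and $\{g\le\mu-i\}$ for $i\ge1$, we obtain
\begin{equation}\label{eq:median}
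\sum_x|g(x)-\mu|\le C\sum_{\text{edges }xy}|g(x)-g(y)|.
\end{equation}

\begin{fact}[Expansion of $\mathrm{SL}_2(\F_p)$; {\cite[Sec.~4.4]{Lub94}}]
\label{fact:selberg}
As $p$ ranges over the primes, the Cayley graphs of $\mathrm{SL}_2(\F_p)$ with
generators
$\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\tau'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$
have a uniform spectral gap. Equivalently, if $\xi$ is a vector in any unitary
representation of this group and $\bar\xi$ is its average over the group, then
\[
\norm{\xi-\bar\xi}\le C\big(\norm{\tau\xi-\xi}+\norm{\tau'\xi-\xi}\big).
\]
\end{fact}

\subsection{Hard Exchange Systems}\label{app:system}

We prove Lemma~\ref{lem:system}. Take $\psi$ from Fact~\ref{fact:pcp}. By passing
to disjoint copies, we may assume that $\psi$ has at least $|\varphi|$ clauses.
For each clause $\gamma$, introduce four new variables
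$z_\gamma,u_\gamma,v_\gamma,w_\gamma$. Let $W$ contain two elements $x$ and
$\bar x$ for each variable $x$, old or new. A function $f:W\to\{0,1\}$ is
\emph{consistent} if $f(x)+f(\bar x)=1$ for all $x$.

Suppressing $f$ from the notation, we write down three families of equations.
\begin{enumerate}
\item[(E1)] For each edge $xy$ of an expander on the variables:
$\ x+\bar x=y+\bar y$.
\item[(E2)] For each edge $\gamma\gamma'$ of an expander on the clauses, oriented
arbitrarily: $\ z_\gamma+u_\gamma=z_{\gamma'}+u_\gamma$.
\item[(E3)] For each clause $\gamma=\ell_1\vee\ell_2\vee\ell_3$:
$\ \ell_1+\ell_2=u_\gamma+v_\gamma\ $ and
$\ \ell_3+z_\gamma=\bar u_\gamma+w_\gamma$.
\end{enumerate}
For each of these equations, we also append its \emph{mirror}, obtained by
negating every literal. Repetitions are kept. Each side of each equation has two
distinct elements. Each element occurs in (E1), and it occurs a bounded number of
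times overall. So we have an exchange system.

Suppose that $\psi$ has a satisfying assignment. Extend it by setting $z_\gamma=0$
and
\[
(u_\gamma,v_\gamma,w_\gamma)=
\begin{cases}
(1,\ \ell_1+\ell_2-1,\ \ell_3),&\ell_1+\ell_2\ge1,\\
(0,\ 0,\ 0),&\ell_1=\ell_2=0,\ \ell_3=1.
\end{cases}
\]
The resulting consistent function satisfies (E1)--(E3), and hence their mirrors.
It has $|f|=|W|/2$. The left sides of an equation and its mirror add up to $2$, so
the left sides of all $m$ equations add up to $m$. This proves (a).

Now suppose that $\varphi$ is unsatisfiable, and let $f$ be arbitrary. Apply
\eqref{eq:median} to $g(x)=f(x)+f(\bar x)$. By (E1), there is $\mu\in\{0,1,2\}$
with
\[
\sum_x|g(x)-\mu|\le C\defect(f).
\]
If $\mu=0$, the left side is $|f|$. If $\mu=2$, it is $|W|-|f|$. In both cases, we
are done.

Assume that $\mu=1$. Changing one value of a function changes its defect by at
most $\Delta$. We can alter at most $C\defect(f)$ values of $f$ to obtain a
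consistent function $f'$, and then $\defect(f')\le C\defect(f)$. By (E2)
and~\eqref{eq:median}, all but $C\defect(f')$ of the values $f'(z_\gamma)$ agree.
Correct the exceptions, along with their negations. We obtain a consistent
function $f''$ that is constant on the variables $z_\gamma$ and has
$\defect(f'')\le C\defect(f)$. Replacing $f''$ by $1-f''$ preserves the defect, so
we may assume that this constant is zero.

Consider a clause $\gamma$ that $f''$ violates. Both left sides in (E3) vanish.
The two equations would force $u_\gamma=0$ and $\bar u_\gamma=0$, so one of them
fails. By Fact~\ref{fact:pcp}, $\defect(f'')$ is at least $\kappa$ times the number
of clauses, which is at least $c|W|$. Therefore $|W|\le C\defect(f)$, and (b)
follows. \qed

\subsection{Projectors on Ladders}\label{app:ladder}

We prove Lemma~\ref{lem:ladder}. For $Y\in\A$, let $Y_{e,j}$ be the $2\times2$
principal submatrix of $Y$ on rung $j$ of ladder $e$. The end matrices $Y_{e,0}$
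and $Y_{e,L}$ are diagonal. We claim that
\begin{equation}\label{eq:ladder}
\D(Y)=2\sum_{e=1}^m\sum_{j=1}^L\norm{Y_{e,j}-Y_{e,j-1}}^2 .
\end{equation}
Indeed, $\norm{[R_i,Y]}=\norm{R_iYR_i-Y}$. On the two rungs of a step $(e,j)$ of
color $i$, the principal submatrices of $R_iYR_i-Y$ are
$\pm(Y_{e,j}-Y_{e,j-1})$. The rungs exchanged by $R_i$ are pairwise disjoint, so it
remains to see that all other entries vanish. Any other diagonal entry belongs to
a fixed point of $R_i$. The off-diagonal entries of $Y$ lie within inner rungs, and
each inner rung is either fixed pointwise by $R_i$ or is one of the exchanged
rungs. This proves~\eqref{eq:ladder}.

For (a), take $f$ from Lemma~\ref{lem:system}(a), and let $Q$ equal $\diag(f)$ on
$W$. The two ends of each ladder have the same rank. If they coincide, use that
same projector on every inner rung. Otherwise, they are $\diag(1,0)$ and
$\diag(0,1)$ in some order. In this case, use the projectors onto the vectors
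\[
\big(\cos(\pi j/2L),\ \sin(\pi j/2L)\big),\qquad j=0,\dots,L,
\]
in the appropriate order. Consecutive projectors have squared distance
$2\sin^2(\pi/2L)\le\pi^2/(2L^2)$. By~\eqref{eq:ladder} and~\eqref{eq:omega},
\[
\D(Q)\le\pi^2m/L\le\pi^2|\Omega|/L^2 .
\]
Every rung of ladder $e$ has rank $f(a_e)+f(b_e)$. Hence
$\tr Q=|W|/2+(L-1)m=|\Omega|/2$.

For (b), let $Q\in\A$ be a projector. Its diagonal on $W$ is a function
$f:W\to\{0,1\}$, and every $Q_{e,j}$ is a projector. Replacing $Q$ by $I-Q$ changes
neither $s(Q)$ nor $\D(Q)$, so we may assume that $|f|\le|W|/2$. Introduce the
integers
\[
r_{e,j}:=\tr Q_{e,j},\qquad
T_e:=\sum_{j=1}^L|r_{e,j}-r_{e,j-1}|,\qquad T:=\sum_eT_e .
\]
By~\eqref{eq:rank} and~\eqref{eq:ladder}, $\D(Q)\ge2T$. Moreover,
$\defect(f)=\sum_e|r_{e,0}-r_{e,L}|\le T$, so Lemma~\ref{lem:system}(b) gives
$|f|\le CT$. Since $r_{e,j}\le r_{e,0}+T_e$ and $\sum_er_{e,0}\le\Delta|f|$,
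\[
s(Q)\le\tr Q=|f|+\sum_e\sum_{j=1}^{L-1}r_{e,j}
\le|f|+(L-1)\big(\Delta|f|+T\big)\le CLT .
\]
Thus $s(Q)\le CL\,\D(Q)$. If $Q$ is nontrivial, the same display forces $T\ge1$,
whence $\D(Q)\ge2$. \qed

\subsection{Enforcing the Block Structure}\label{app:encode}

We prove Lemma~\ref{lem:encode}. The idea is to label each cell by a codeword, and
to use a sign matrix to penalize entries that join cells with different labels.

\subsubsection{The matrices}

By Hoeffding's inequality, a Hamming ball of radius $N/8$ contains at most a
fraction $\mathrm e^{-N/16}\le1/|\Omega|$ of the cube $\{\pm1\}^{N/2}$. A greedy
search therefore finds $|\Omega|$ words at mutual distance at least $N/8$, in time
$2^{O(N)}=|\Omega|^{O(1)}$. Replace each word $y$ by $(y,-y)$, and assign distinct
words to distinct cells. Index the $N=p+1$ coordinates by the projective line
$\F_p\cup\{\infty\}$, and let $\chi_\omega$ be the word of the cell containing
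$\omega\in\Omega$. Each word has equally many entries of either sign, and words of
different cells differ in at least $N/4$ places.

Let $S_1,S_2,S_3$ be the permutation matrices on $\C^N$ of the involutions
$t\mapsto-t$, $t\mapsto1-t$, and $t\mapsto1/t$ of the projective line. The
generators $\tau,\tau'$ in Fact~\ref{fact:selberg} act by $t\mapsto t+1$ and
$t\mapsto t/(t+1)$. Their matrices are $S_2S_1$ and $S_3S_2S_1S_3$. Since $N$ is
even, there is also a signed permutation matrix $J$ on $\C^N$ with $J^2=-I$.

Define $K=k+5$ signed permutation matrices on $\C^N\otimes\C^\Omega$ by
\begin{align*}
B_0&=J\otimes I, & B_i&=S_i\otimes I\quad(1\le i\le3),\\
B_4&=\diag\big(\chi_\omega(t)\big)_{(t,\omega)}, &
B_{4+i}&=I_N\otimes R_i\quad(1\le i\le k).
\end{align*}
Then $B_0^2=-I$, while $B_j^2=I$ for $j\ge1$. Let $\Sigma$ be the cyclic shift on
$\C^K$. On $\C^K\otimes\C^N\otimes\C^\Omega$, set
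\[
U:=\Sigma\otimes I,\qquad V:=B_0\oplus B_1\oplus\dots\oplus B_{K-1}.
\]

For $Y\in\A$, the matrix $I_q\otimes Y$ commutes with $U$. The matrix
$I_N\otimes Y$ commutes with $B_0,\dots,B_3$. It also commutes with $B_4$, because
$\chi_\omega$ depends only on the cell of $\omega$. The remaining blocks give
$\norm{[V,I_q\otimes Y]}^2=N\D(Y)$, which proves part (a).

\subsubsection{Three approximations}

To prove (b), fix a Hermitian matrix $X$, and let $\eta=\sqrt{\E(X)}$. We use two
inequalities, valid for unitary $G$ and $G'$:
\begin{equation}\label{eq:comm}
\norm{[GG',X]}\le\norm{[G,X]}+\norm{[G',X]},\qquad
\norm{[G,X']}\le\norm{[G,X]}+2\norm{X-X'}.
\end{equation}

First, we remove the dependence on the factor $\C^K$. We have
$V^2=\diag(-1,1,\dots,1)\otimes I$. So $U$ and $V^2$ generate a finite group whose
order depends only on $K$. By~\eqref{eq:energy} and~\eqref{eq:comm}, each element
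$G$ of this group has $\norm{GXG^*-X}\le C\eta$. The group acts on $\C^K$ by cyclic
shifts and arbitrary sign changes, and only scalar matrices on $\C^K$ commute with
all of these. Hence the average of $GXG^*$ has the form $I_K\otimes X_1$, where
$X_1$ is Hermitian, and
\begin{equation}\label{eq:one}
\norm{X-I_K\otimes X_1}\le C\eta .
\end{equation}
Since $[V,I_K\otimes X_1]=\bigoplus_j[B_j,X_1]$, it follows from~\eqref{eq:comm}
that $\norm{[B_j,X_1]}\le C\eta$ for every $j$.

Second, let $\mathrm{SL}_2(\F_p)$ act on matrices by conjugation through its
permutation action on $\C^N$. The generators $\tau,\tau'$ act as products of at
most four of the matrices $B_1,B_2,B_3$, so each moves $X_1$ by at most $C\eta$. By
Fact~\ref{fact:selberg}, the group average $X_2$ of $X_1$ satisfies
\begin{equation}\label{eq:two}
\norm{X_1-X_2}\le C\eta,\qquad\text{and hence}\qquad\norm{[B_4,X_2]}\le C\eta .
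\end{equation}
The action on the projective line is doubly transitive. Therefore, there are
Hermitian matrices $H$ and $Z$ on $\C^\Omega$ such that
\[
(X_2)_{(t,\omega),(t',\omega')}=
\begin{cases}H_{\omega\omega'},&t=t',\\ Z_{\omega\omega'},&t\ne t'.\end{cases}
\]

Third, let $Y\in\A$ be the block-diagonal part of $H$. Taking the commutator with
$B_4$ multiplies the displayed entry by $\chi_\omega(t)-\chi_{\omega'}(t')$, which
is $0$ or $\pm2$. If $\omega$ and $\omega'$ lie in different cells, this multiplier
is nonzero for at least $N/4$ pairs with $t=t'$. For any $\omega$ and $\omega'$, it
is nonzero for exactly $N^2/2$ pairs $(t,t')$, because the words are balanced. As
$N\ge4$, at least $N^2/2-N\ge N^2/4$ of those pairs have $t\ne t'$. Consequently,
\begin{equation}\label{eq:three}
\norm{[B_4,X_2]}^2\ \ge\ N\norm{H-Y}^2+N^2\norm Z^2\ \ge\ \norm{X_2-I_N\otimes Y}^2 .
\end{equation}

Combine~\eqref{eq:one}, \eqref{eq:two}, and~\eqref{eq:three} to obtain
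\[
\norm{X-I_q\otimes Y}\le\norm{X-I_K\otimes X_1}
+\sqrt K\big(\norm{X_1-X_2}+\norm{X_2-I_N\otimes Y}\big)\le C\eta .
\]
This proves (b). \qed

\end{document}
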